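# Knotted templexes: classifying folding mechanisms in four and more dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A templex describes a chaotic attractor by a cell complex and a directed graph, and it can be built in any dimension. We determine when it also fixes the mixer, that is, the way in which strips are placed in state space as they join. A templex of dimension $\kappa$ always does so in dimension $n\ge 2\kappa+1$, and this bound is sharp. For $\kappa=2$ and $n=4$ there is a dichotomy. The mixer is unique unless two opposite folds overlap, in which case there are infinitely many. For three complete strips, the mixers are classified by one rational number, which is the fraction of a two-bridge knot. We prove that this knot is invariant under topological equivalence of flows. Consequently, infinitely many inequivalent transitive attractors in $\mathbb R^4$ share the three-strip Rössler templex and the same intrinsic dynamics.

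> Periodic orbits cannot be knotted in four dimensions, so knot theory is usually set aside beyond three. However, a Poincaré section of a four-dimensional flow is three-dimensional, and a segment that is stretched and folded in it can return knotted. This knot cannot be seen in the cell complex or in its digraph, yet no change of coordinates removes it. It plays in four dimensions the part that the linking matrix plays in three.

## I. Introduction

Birman and Williams showed that the periodic orbits of a hyperbolic three-dimensional flow can be projected onto a template without changing their knotting [1]. Templates and their linking matrices then became the standard means of classifying strongly dissipative attractors [2]. To remove the restriction to three dimensions, Charó, Letellier and Sciamarella introduced the templex [3]. They showed on four examples that it recovers the strips of a template and the parity of their torsions, and they proposed it for classifying attractors in higher dimensions. Later work provided reduced templexes [4] and generatex semigroups [5]. All these descriptors are computed from the abstract complex and its digraph. These works do not settle whether anything is lost in this way when $n>3$.

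Two lines of earlier work bear on the question. Cross and Gilmore compared the embeddings of a fixed three-dimensional flow, and found that their differences largely vanish in $\mathbb R^4$ and disappear in $\mathbb R^5$ [6]. On the other hand, the dynamics on an expanding attractor need not determine the dynamics near it [7]. Knots have been used to study solenoids and other toroidal attractors [8,9], as well as gradient-like diffeomorphisms [10]. The folded attractors considered here are not covered by these results. They are neither hyperbolic nor toroidal, since their sections are intersections of nested balls.

This paper finds the range of dimensions in which a templex always determines the folding mechanism, and supplies the missing invariant in dimension four. Section II introduces mixers and proves the sharp bound $n\ge2\kappa+1$ (Theorem 1). Section III treats $n=4$. It classifies the three-strip mixers (Theorem 2), decides for every two-dimensional templex whether its mixer is unique (Theorem 3), and shows that the resulting knot is a dynamical invariant (Theorem 4) realized by attractors (Theorem 5). Section IV concludes, and two proofs are given in the appendices.

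## II. Topological background

### A. Templexes and their return maps

Let $(K,G)$ be a templex of dimension $\kappa\ge2$, and put $u=\kappa-1$. Its joining locus is a compact $u$-dimensional polyhedron $P$. Let $Q$ be $P$ cut open along the tears of the flow. Strips separated only by a fold remain attached to each other. Following the strips to the next joining locus gives the **return map**
$$f:Q\to P,$$
which we take to be piecewise linear (PL) and finite-to-one.

The complex $K$ is obtained from $Q\times[0,1]$ by attaching one end to $P$ through the natural projection and the other through $f$. The digraph records the passages between cells along $[0,1]$. Thus homology groups, stripexes, local twists and generatex semigroups depend only on these data.

For $\kappa=2$, both $P$ and $Q$ are finite unions of intervals, and we regard $P$ as a subset of $\mathbb R$. Values of $f$ are called *levels*. A *lap* is a maximal interval on which $f$ is monotone, and it corresponds to a strip. Two adjacent laps meet at a *fold*, which is a minimum or a maximum. The other ends of laps are *free*.

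Let $I=[0,1]$. We write $Z_N:I\to I$ for the map with $N$ complete laps of slopes $\pm N$ and $Z_N(0)=0$. In the three-strip Rössler templex of Ref. 3, the strips are glued side by side and each covers the whole joining cell. Its return map is therefore $Z_3$.

### B. Knots and inverse limits

We use the following classical results.

**(F1)** Oriented knot types form a free commutative monoid under the connected sum $\#$ [11]. In particular, summands can be cancelled.

**(F2)** For coprime $p,q$ with $q>0$ odd, the union of two rational tangles of slopes $\infty$ and $p/q$ is the two-bridge knot $\mathfrak b(q,p)$. One has $\mathfrak b(q,p)=\mathfrak b(q',p')$ if and only if $q=q'$ and $p'\equiv p^{\pm1}\pmod q$. The mirror image is $\mathfrak b(q,-p)$, and $q=1$ gives the unknot [12].

**(F3)** Locally flat arcs in a 3-manifold are tame. An orientation-preserving embedding of a neighborhood of a closed ball into $\mathbb R^3$ agrees on that ball with a compactly supported homeomorphism [13].

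**(F4)** Let $C_0\leftarrow C_1\leftarrow\cdots$ be compact metric spaces whose bonding maps are uniform limits of homeomorphisms. If approximating homeomorphisms $S_j:C_j\to C_{j-1}$ are chosen successively close enough, then $S_1\circ\cdots\circ S_j(z_j)$ converges uniformly to a homeomorphism from the inverse limit onto $C_0$ [14].

### C. Mixers

In an $n$-dimensional state space there are $s=n-\kappa$ contracting directions transverse to the branched manifold. Strips that arrive at the same point of $P$ are kept apart in these directions until they are squeezed together.

**Definition 1.** A **mixer** for $f$ in dimension $n$ is a PL map $g:Q\to\mathbb R^{s}$ such that $(f,g):Q\to P\times\mathbb R^s$ is injective. Two mixers are **equivalent** if they are joined by a homotopy of continuous maps with the same injectivity property.

For $\kappa=2$ and $n=3$, a class of mixers is the stacking order of the strips at the joining line, whence the name [15]. In geometric topology such maps are called lifts of $f$ to embeddings [16]. Parts (a) and (b) of the next theorem use standard general position, and part (c) uses the Gauss map on double points familiar from that theory.

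**Theorem 1.**

(a) Every templex of dimension $\kappa$ has a mixer in dimension $n\ge2\kappa$.

(b) If $n\ge2\kappa+1$, any two of its mixers are equivalent.

(c) For each $\kappa\ge2$, some templex has infinitely many inequivalent mixers in dimension $2\kappa$.

*Proof.* Triangulate so that $f$ is simplicial and, in case (b), so that both given mixers are affine on simplices. The maps $g$ that are affine on simplices form a Euclidean space, with the vertex values as coordinates.

Injectivity can fail only between distinct simplices with the same image. Let $(v_i,v_i')$, $1\le i\le d\le u+1$, be their pairs of corresponding but unequal vertices. Failure means that $0$ lies in the convex hull of the $d$ vectors $g(v_i)-g(v_i')$. These vectors can be varied independently, because the $2d$ vertices are distinct. The failure set is therefore closed and semialgebraic, of codimension at least $s-(d-1)\ge s-u$. Its complement is open and dense if $s\ge u+1$, and path connected if $s\ge u+2$. This proves (a) and (b).

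For (c), let $f=Z_5\times\cdots\times Z_5$ on $I^u$, and put $A=[0,\frac25]$ and $A'=[\frac35,1]$. The set
$$\Sigma=\{(x,x')\in A\times A':Z_5(x)=Z_5(x')\}$$
is a circle made of four arcs. Since $s=u+1$, a mixer defines a map from the torus $\Sigma^u$ to the sphere $S^u$,
$$(x,x')\longmapsto \frac{g(x)-g(x')}{|g(x)-g(x')|}.$$
Its degree depends only on the class of $g$.

Deform $g$ so that it is constant on each sheet over a small cube in the interior of $P$. Choose one sheet in $A^u$ and one in $(A')^u$. Replace $g$ on the first by a PL map with the same boundary values that avoids all other sheets, wraps $d$ times around the second, and wraps zero times around the rest. The result is a mixer whose degree has changed by $\pm d$. ∎

For branched surfaces, a templex thus determines the mixer in every dimension $n\ge5$. Above dimension three, only $n=4$ remains.

## III. Characterization of 4D chaotic attractors

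From now on $\kappa=2$ and $n=4$, so mixers take values in $\mathbb R^2=\mathbb C$. Each lap gives a *strand*, which is a function from its range of levels to $\mathbb C$.

### A. The three-strip templex

Suppose that $Q$ is an arc running from the lowest level to the highest. Extend the curve $(f,g)$ by two vertical rays and close it at infinity. We denote the resulting knot by $\operatorname{kn}(g)$.

**Theorem 2.** Let $Q$ be an arc with three laps, each covering the range $[m,M]$ of the middle one. Then the classes of mixers are in bijection with the fractions
$$\rho=p/q\in\mathbb Q/\mathbb Z,\qquad q\ \text{odd}.$$
The mixer with fraction $p/q$ has knot $\mathfrak b(q,p)$. In particular, every two-bridge knot occurs, and each occurs for at most two classes.

*Proof.* Orient $Q$ so that the first lap increases. Outside $[m,M]$ there is at most one strand at each level, so only the three strands $g_1,g_2,g_3:[m,M]\to\mathbb C$ matter. They are pairwise disjoint except that $g_1(M)=g_2(M)$ and $g_2(m)=g_3(m)$. Put
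$$w=\frac{g_1-g_2}{g_3-g_2}.$$
This is a path in the Riemann sphere with $w(m)=\infty$ and $w(M)=0$, whose interior avoids $0$, $1$ and $\infty$.

A mixer consists of an arbitrary path $g_2$ and a lift of $w$ to $\mathbb C^2\setminus\{0\}$. The bundle $\mathbb C^2\setminus\{0\}\to\mathbb{CP}^1$ has connected fibres, so classes of mixers correspond to homotopy classes of such paths $w$. Each class has a PL representative: take the lift to be affine near $m$ and $M$, and approximate it in between.

The modular function $\lambda$ is the universal covering of $\mathbb C\setminus\{0,1\}$ by the upper half-plane, with deck group $\Gamma(2)/\{\pm1\}$ [17]. The cusp $i\infty$ lies over $0$, and its stabilizer is generated by $\tau\mapsto\tau+2$. The cusps over $\infty$ are the reduced fractions with odd numerator and odd denominator.

Lift $w$ to a path $\tau(t)$ that ends at $i\infty$. It starts at a cusp $p/q$ with $p,q$ odd, which is well defined modulo $2$ and unchanged by homotopy. Two lifted paths with the same end cusps are homotopic along geodesics, since horoballs are convex. All such cusps occur. Finally, a fraction with odd denominator, taken modulo $1$, has exactly one representative modulo $2$ with odd numerator. This gives the bijection.

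The knot meets the sphere at level $t$ in the four points $g_1(t),g_2(t),g_3(t),\infty$. By the definition of $\lambda$, the double cover of this sphere branched at these points is $\mathbb C/(\mathbb Z+\tau(t)\mathbb Z)$. When $\tau(t)$ tends to a cusp, the curve with the corresponding slope surrounds the two colliding points. The parts of the knot above and below level $t$ are therefore rational tangles of slopes $\infty$ and $p/q$. With the orientation convention fixed accordingly, (F2) completes the proof. ∎

Explicit examples come from the Chebyshev polynomials $T_j$. On $[-1,1]$, the map $T_3$ is conjugate to $Z_3$. The curve $(T_3,T_{3j+1},T_{3j+2})$ is a $(2,2j+1)$ torus knot [18], so its polygonal approximations are mixers with $\rho=\pm1/(2j+1)$.

More generally, *the knots of the mixers for $Z_{2b-1}$ are exactly the knots of bridge number at most $b$.* Indeed, such a mixer has $b-1$ maxima, and closing it adds one more. Conversely, write a knot as a plat with $2b$ strands in $S^2\times I$. A level-preserving isotopy moves one strand to $\{\infty\}\times I$, and the remaining strands form a mixer for $Z_{2b-1}$.

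### B. The Lorenz, Rössler and Burke–Shaw templexes

The next notion identifies the source of non-uniqueness. When its two folds share a lap, it resembles the zigzags used to study planar embeddings of chainable continua [19].

**Definition 2.** A **hook** consists of a minimum at a level $m$ and a maximum at a level $M>m$ such that every lap adjacent to either fold covers $[m,M]$.

**Theorem 3.** A two-dimensional templex has exactly one class of mixers in dimension four if it has no hook. It has infinitely many classes otherwise.

*Proof.* The first assertion is proved in Appendix A. Suppose that there is a hook, and consider the parts of its laps over $[m,M]$.

If the two folds share no lap, these parts form two disjoint arcs. The pairs of points at equal levels, one on each arc, form a circle. The degree argument of Theorem 1(c), with $u=1$, gives infinitely many classes.

If the folds share a lap, the parts form an arc as in Theorem 2. The fraction $\rho$ of the restriction to this arc is an invariant of the mixer. To realize a given value, extend the corresponding mixer of the arc to any PL map on $Q$. By the proof of Theorem 1(a), a small generic change of the vertex values makes it a mixer on $Q$ without changing $\rho$. ∎

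The criterion requires only finitely many comparisons of levels. For the four templexes of Ref. 3, it gives the following numbers of classes.

| Templex | Folds | $n=4$ | $n\ge5$ |
|---|---|---|---|
| Lorenz | none | 1 | 1 |
| Spiral Rössler | one | 1 | 1 |
| Burke–Shaw, with two joining cells | one over each cell | 1 | 1 |
| Three-strip Rössler | a hook | one for each $p/q$ | 1 |

The last line concerns the templex with complete strips. If the third branch stops below the level of the maximum, the hook disappears and the mixer is unique.

### C. The knot of a flow

So far, equivalence has meant deformation of mixers. We now show that the knot also survives arbitrary topological equivalences of flows.

Let $D\subset\mathbb C$ be the closed unit disk and $C=I\times D$. We call $\{0\}\times D$ and $\{1\}\times D$ the *walls* of $C$, the annulus $I\times\partial D$ its *side*, and the segment $I\times\{0\}$ its *core*.

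**Definition 3.** A **tube map** is an orientation-preserving topological embedding $F:C\to C$ that sends each wall into itself, sends no other point into a wall, and has image disjoint from the side. Its knot $\operatorname{kn}(F)$ is the knot type of the image of the core.

This image is locally flat, hence tame by (F3). The arc $F(F'(\text{core}))$ is obtained by tying $\operatorname{kn}(F')$ inside a tube whose knot is $\operatorname{kn}(F)$. Therefore
$$\operatorname{kn}(F\circ F')=\operatorname{kn}(F)\,\#\,\operatorname{kn}(F').\tag{1}$$

A four-dimensional flow with return map $F$ has the trapping region
$$B_F=C\times[0,1]\,/\,(z,1)\sim(F(z),0).$$
Let $\Lambda_F$ be its maximal invariant set. We call two such flows **equivalent** if some homeomorphism between neighborhoods of $\Lambda_F$ in $B_F$ and of $\Lambda_{F'}$ in $B_{F'}$ matches these sets and maps oriented orbits to oriented orbits. It need not preserve time or the Poincaré sections.

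**Theorem 4.** If the flows of $F$ and $F'$ are equivalent, then $\operatorname{kn}(F)$ and $\operatorname{kn}(F')$ agree up to mirror image and reversal.

*Proof.* Let $\widehat C$ be the direct limit of $C\xrightarrow{F}C\xrightarrow{F}\cdots$. The map $F$ extends to a homeomorphism $\widehat F$ of $\widehat C=\bigcup_j\widehat F^{-j}(C)$. This space is a 3-manifold with two boundary components, one containing each wall. It is also the space of orbits in the infinite cyclic cover of $B_F$, and a generator of the deck group acts on it as $\widehat F$.

Let $h$ be the equivalence. The time-$k$ images $B_k$ of $B_F$ form a basis of forward-invariant neighborhoods of $\Lambda_F$. Each inclusion $B_k\subset B_F$ induces an isomorphism on $H_1\cong\mathbb Z$. For large $k$, the map $h$ is defined on $B_k$, and $h(B_k)$ contains a corresponding neighborhood of $\Lambda_{F'}$. Hence $h$ acts on $H_1$ by $\pm1$. The map $F$ has a fixed point by Brouwer's theorem, and closed oriented orbits have positive homology classes. The sign is therefore $+1$.

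It follows that $h|_{B_k}$ lifts to the cyclic covers and commutes with the deck generators. Every orbit eventually stays in $B_k$, so the lift induces a continuous map $H:\widehat C\to\widehat C'$ of orbit spaces. Applying the same construction to $h^{-1}$ gives its inverse. Thus $H$ is a homeomorphism with $H\widehat F=\widehat F'H$.

By compactness, for large $j$ the map $J=(\widehat F')^{j}H$ embeds $C$ in $F'(C)$. Since $H$ preserves boundary components, $J$ sends the two walls into different walls and sends no other point into a wall. We may conjugate $F'$ by reflections of $C$ so that $J$ becomes a tube map. This changes $\operatorname{kn}(F')$ at most by mirror image and reversal.

Now $J\circ F=F'\circ J$, so Eq. (1) gives
$$\operatorname{kn}(J)\,\#\,\operatorname{kn}(F)=\operatorname{kn}(F')\,\#\,\operatorname{kn}(J).$$
Cancelling $\operatorname{kn}(J)$ by (F1) proves the theorem. ∎

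Passing from a conjugacy to the intertwining map $J$ follows Williams's idea of shift equivalence [20]. Knot invariants of nested solid tori are used for a different purpose in Ref. 9.

A planar arc is unknotted. A nontrivial knot therefore shows that the flow is not equivalent to one whose tube map is the product of a planar map and a transverse contraction.

### D. Inequivalent attractors with one templex

**Theorem 5.** Let $f:I\to I$ be PL, with $f(0)=0$, $f(1)=1$ and all slopes greater than $1$ in modulus. For every mixer $g$ there is a tube map $F$ with the following properties.

(a) $\operatorname{kn}(F)=\operatorname{kn}(g)$.

(b) There is a continuous surjection $\Pi:C\to I$ with $\Pi F=f\Pi$, whose fibres consist of forward asymptotic points. On $\bigcap_jF^j(C)$, the map $F$ is conjugate to the shift on $\varprojlim(I,f)$.

(c) The semiflow on $B_F$ extends to a continuous flow on $\mathbb R^4$ for which $\Lambda_F$ is asymptotically stable.

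(d) Any topological equivalence between neighborhoods in $\mathbb R^4$ of two such attractors restricts to an equivalence in the sense of Section III C.

The proof, in Appendix B, adapts the Barge–Martin construction [21] to a knotted tube. Property (b) says that collapsing the fibres of $\Pi$ turns the flow into the semiflow on the templex of $f$.

**Corollary.** For every two-bridge knot, there is a transitive, asymptotically stable attractor of a continuous flow on $\mathbb R^4$ that has this knot and the three-strip Rössler templex. The flows restricted to these attractors are all equivalent. Their flows on neighborhoods are inequivalent whenever the knots are neither equal nor mirror images. With $2b-1$ strips, every knot of bridge number at most $b$ is realized.

*Proof.* Apply Theorem 5 to $Z_3$, or to $Z_{2b-1}$, with the mixers of Section III A. These maps are mixing, so their inverse limit shifts are transitive. Theorems 4 and 5(d) give the inequivalence, since two-bridge knots are invertible [12]. ∎

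No invariant computed from the templex can distinguish these attractors. This includes homology groups, stripexes, the units of Ref. 4 and the semigroups of Ref. 5. There is no conflict with Ref. 6, which compares embeddings of a single flow.

Smooth examples also exist. Push the folds of $(f,g)$ slightly off the walls, smooth the curve, and map $C$ onto a thin tube around it. This gives a smooth tube map with knot $\operatorname{kn}(g)$, as close as desired to the strongly dissipative limit $(x,y)\mapsto(f(x),g(x))$. Theorem 4 applies to its suspension, although we do not claim property (b) for it.

## IV. Conclusion

A templex of dimension $\kappa$ determines its mixer in dimension $n\ge2\kappa+1$, and this bound cannot be lowered. A two-dimensional templex determines its mixer in dimension four exactly when it has no hook. For three complete strips, one fraction restores all the missing information. The knot of this fraction is an invariant of the flow, and it separates infinitely many attractors with the same templex and the same intrinsic dynamics.

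The completeness statements concern mixers, just as a linking matrix describes a template. We do not claim that arbitrary flows with equal knots are equivalent. Theorem 4 requires a return map that preserves two walls, and the attractors of Theorem 5 belong to continuous flows. The classification of mixers for $\kappa\ge3$ and $n\le2\kappa$, which includes four-dimensional hyperchaos, is not addressed here.

## Appendix A: Uniqueness of the mixer without hooks

We argue by induction on the number of laps, the empty case being trivial.

*Step 1: Choosing a lap.* Let $L$ be a lap whose range $[a,b]$ is shortest. A minimum at a level $m\in[a,b)$ and a maximum at a level $M\in(a,b]$ with $m<M$ would form a hook, because every lap has a range of length at least $b-a$. Hence there is $c\in[a,b]$ with no maximum in $(c,b]$ and no minimum in $[a,c)$.

In particular, $L$ cannot have folds at both ends. Up to reversing the levels, there are two cases:

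1. Both ends of $L$ are free.
2. $L$ meets a lap $L'$ at a minimum of level $a$, and its upper end is free. Then $c=a$, and $L'$ covers $[a,b]$.

Let $Q'$ be the closure of $Q\setminus L$. It has no hook, so all its mixers are equivalent.

*Step 2: Standard position.* Call the strand $\sigma$ of $L$ *standard* if it is a large positive constant in case 1, or if
$$\sigma(t)=g_{L'}(t)+\varepsilon(t-a)$$
with $\varepsilon>0$ small in case 2. In case 2, the lap $L'$ has no fold in $Q'$ over $[a,b]$. By compactness, it stays a positive distance from the other strands there during any homotopy of mixers on $Q'$.

In both cases, a homotopy on $Q'$ therefore extends to $Q$ with $\sigma$ standard throughout. It remains to make $\sigma$ standard while keeping the mixer on $Q'$ fixed.

*Step 3: Transport between levels.* For each strand $g_j$ of $Q'$, let $d_j(t)$ be its distance from the other strands of $Q'$ at level $t$, truncated at $1$. Choose a Lipschitz function $\chi$ equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$. For almost every $t$, set
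$$\frac{dz}{dt}=\sum_j\chi\!\left(\frac{|z-g_j(t)|}{d_j(t)}\right)\frac{dg_j}{dt},\tag{2}$$
where the sum runs over the strands present at level $t$.

The right side is bounded, vanishes for large $|z|$, and equals $dg_j/dt$ within distance $d_j/4$ of $g_j$. Away from the fold points, it is locally Lipschitz in $z$, uniformly in $t$. Solutions are thus unique there and depend continuously on their initial data. The strands themselves are solutions.

Consider a solution that starts off the strands at a level in $[c,b]$ and moves upward to $b$. Since no maximum lies in $(c,b]$, it can first meet a strand only at a minimum or at a lower free end. Just below each such point, Eq. (2) is Lipschitz in $z$, so only one solution arrives there from below. The starting points of solutions that meet a strand therefore lie on finitely many Lipschitz graphs, which we call *exceptional*. The same holds for solutions moving downward in $[a,c]$.

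*Step 4: Straightening.* In case 1, translate $\sigma$ slightly so that it misses the exceptional graphs. This is possible because the bad translations form a set of measure zero in $\mathbb C$.

Keep $\sigma$ below a level $\theta$, and replace it above $\theta$ by the solution through $(\theta,\sigma(\theta))$. As $\theta$ decreases from $b$ to $c$, this is a homotopy of mixers. Do the same below $c$ with downward solutions. The strand is now the solution through one point at level $c$. Move this point far along the positive real axis, by a path avoiding the finitely many points of strands and exceptional graphs at that level. The strand becomes standard.

In case 2, we have $\sigma(t)=g_{L'}(t)+(t-a)v$ on some interval $[a,a+\delta]$, with $v\ne0$. Take $\delta$ so small that $\delta|v|<d_{L'}(t)/4$ on $[a,b]$. Above level $a+\delta$, add $(t-a-\delta)\eta$ to $\sigma$, where $\eta$ is small and generic, so as to miss the exceptional graphs.

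Apply the same homotopy with $\theta$ decreasing from $b$ to $a+\delta$. The final strand is
$$g_{L'}(t)+\min(t-a,\delta)\,v.$$
It lies within $d_{L'}/4$ of $L'$, where there is no other strand. Rotating and rescaling its displacement from $L'$ makes it standard. ∎

## Appendix B: Construction of the attractors

*Step 1: A collapsing map.* Rescale $g$ so that $|g|<\frac12$. Put $\gamma=(f,g)$ and $C^\circ=I\times\frac12D$.

Suppose that a fold of $\gamma$ touches a wall, say at $(0,y_0)$. Choose $\ell$ so that its two legs satisfy $|y-y_0|\le\ell x$ near that point. Let $\beta\ge0$ be a Lipschitz bump function equal to $1$ near the fold, with a small support that meets $\gamma$ only in these legs. For small $\delta>0$, the formula
$$(x,y)\longmapsto\Bigl(x+\delta\,\beta(x,y)\min\Bigl\{1,\frac{\ell x}{|y-y_0|}\Bigr\},\;y\Bigr)$$
is a homeomorphism from $C\setminus\{(0,y_0)\}$ onto $C\setminus([0,\delta]\times\{y_0\})$. Here the minimum is taken to be $1$ when $y=y_0$. The inverse extends continuously by collapsing the missing segment to $(0,y_0)$.

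Doing this at every such fold gives a map $k:C\to C$ that is the identity on $\partial C$ and outside $C^\circ$. On the legs, the displayed formula is simply $x\mapsto x+\delta\beta$. It thus turns $\gamma$ into a tame arc $\gamma_0$ with the same knot. This arc meets the walls only at its ends and satisfies $k\circ\gamma_0=\gamma$.

Let $r(x,y)=(x,\max\{2|y|-1,0\}\,y/|y|)$, with $r(x,0)=(x,0)$, and put $R=r\circ k$. The map $R$ collapses $C^\circ$ onto the core, and maps $C\setminus C^\circ$ homeomorphically onto the complement of the core. Replacing $r$ and $k$ by their convex combinations with the identity shows that $R$ is a uniform limit of homeomorphisms that preserve the walls and fix the side.

*Step 2: The tube map.* Choose a tube map $E$ with $E(x,0)=\gamma_0(x)$ and $E(C)\subset C^\circ$. Form its direct limit as in Theorem 4, and put $C_j=\widehat E^{-j}(C)$. Extend $R$ by the identity outside $C$, and set $S=R\circ\widehat E$.

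Then $S(C_{j+1})=C_j$, the image $S(C)$ is the core, and $S(x,0)=(f(x),0)$. Define
$$W=\{(z_0,z_1,\dots):z_j\in C_j,\ S(z_{j+1})=z_j\},\qquad F(z)=(S(z_0),z_0,z_1,\dots).$$

By (F4), there is a homeomorphism $\psi:W\to C$. We use approximations of $R$ that preserve the walls and fix the side. Then $\psi$ identifies each wall with the set of sequences lying entirely in the corresponding walls of the $C_j$. It identifies the side with the sequences whose $z_0$ lies on the side, and there $\psi(z)=z_0$.

The coordinate $z_j$ is a chart on the set where $z_j$ is off the core. These charts are compatibly oriented, and $F$ is the identity from chart $j$ to chart $j+1$. From these descriptions, $F$ is a tube map once $W$ is identified with $C$.

*Step 3: Proof of (a) and (b).* We have $F(W)=\{z:z_1\in C\}$. Define $\Theta:W\to C$ by $\Theta(z)=\widehat E(z_1)$ on the closure of $W\setminus F(W)$, and by $\Theta=E\psi F^{-1}$ on $F(W)$. The two formulas agree on the image of the side. So $\Theta$ is a homeomorphism that preserves the orientation and the walls, and $\Theta F=E\psi$. Hence $\operatorname{kn}(F)=\operatorname{kn}(E)=\operatorname{kn}(g)$.

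Identify the core with $I$, and put $\Pi(z)=S(z_0)$. Then $\Pi F=f\Pi$. If $\Pi(z)=\Pi(z')$, the first $j$ coordinates of $F^j(z)$ and $F^j(z')$ agree, so the two points are forward asymptotic. Finally, $\bigcap_jF^j(W)$ consists of the sequences lying in $C$. Since $S(C)$ is the core, these are exactly the points of $\varprojlim(I,f)$.

*Step 4: Proof of (c).* Write $F(i,y)=(i,F_i(y))$ on the wall $x=i$, for $i=0,1$. Extend $F$ to $C^+=[-1,2]\times D$ by setting
$$F(x,y)=\bigl(i+\tfrac12(x-i),\,F_i(y)\bigr)$$
on the collar outside that wall. The extension maps $C^+$ into its interior and has the same maximal invariant set, which is therefore asymptotically stable.

By (F3), on a slightly smaller ball containing $F(C^+)$ in its interior, $F$ agrees with a compactly supported homeomorphism of $\mathbb R^3$. By the Alexander trick, this homeomorphism is isotopic to the identity with compact support. Its suspension is thus a flow on $S^1\times\mathbb R^3$ that is a rigid rotation outside a compact set. Inserting it into an invariant solid torus of a rotation of $\mathbb R^4$ gives the required flow.

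*Step 5: Proof of (d).* Near $\Lambda_F$, let $O$ be the interior of the set of points whose $\omega$-limit set is a periodic orbit. Topological equivalences preserve $O$. It suffices to show that $B_F$ is locally the complement of $O$.

The map $\Pi$ is constant on each wall. Each open collar is therefore attracted to a single periodic orbit and lies in $O$.

Conversely, a nonempty open subset of $W$ contains a set $\{z:z_j\in V\}$ with $V$ nonempty and open in $C_j$. On this set, $\Pi(z)=S^{j+1}(z_j)$. If $\widehat E(V)\not\subset C^\circ$, shrink $V$ so that $\widehat E(V)$ misses $C^\circ$. Then $S(V)$ is open in $C_{j-1}$, and we repeat the argument with it. Because $E(C)\subset C^\circ$, we eventually reach an open set $V$ with $\widehat E(V)\subset C^\circ$.

Since $k$ is a homeomorphism off finitely many segments, $S(V)$ then contains an interval of the core. As $f$ is finite-to-one, $\Pi$ takes uncountably many values on the original open set. But $f$ is expanding, so an orbit asymptotic to a periodic orbit must land on it, and only countably many points of $I$ do so. Hence no point of $B_F$ lies in $O$. ∎

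## References

1. J. S. Birman and R. F. Williams, Contemp. Math. **20**, 1 (1983).
2. R. Gilmore and M. Lefranc, *The Topology of Chaos* (Wiley, 2002).
3. G. D. Charó, C. Letellier and D. Sciamarella, "Templex: a bridge between homologies and templates for chaotic attractors," arXiv:2602.01592.
4. C. Mosto, G. D. Charó, C. Letellier and D. Sciamarella, "Templex-based dynamical units for a taxonomy of chaos," arXiv:2602.01575.
5. D. Sciamarella, "Functorial invariants for chaos topology from data," arXiv:2602.18463.
6. D. J. Cross and R. Gilmore, Phys. Rev. E **80**, 056207 (2009); **82**, 056211 (2010).
7. C. Robinson and R. F. Williams, "Classification of expanding attractors: an example," Topology **15**, 321 (1976).
8. B. Jiang, Y. Ni and S. Wang, Trans. Amer. Math. Soc. **356**, 4371 (2004).
9. H. Barge and J. J. Sánchez-Gabites, "Knots and solenoids that cannot be attractors of self-homeomorphisms of $\mathbb R^3$," arXiv:1806.11151.
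10. C. Bonatti and V. Grines, J. Dynam. Control Systems **6**, 579 (2000).
11. H. Schubert, "Die eindeutige Zerlegbarkeit eines Knotens in Primknoten," S.-B. Heidelberger Akad. Wiss. (1949).
12. H. Schubert, "Knoten mit zwei Brücken," Math. Z. **65**, 133 (1956); G. Burde and H. Zieschang, *Knots* (de Gruyter, 1985), Ch. 12.
13. R. H. Bing, "Locally tame sets are tame," Ann. of Math. **59**, 145 (1954); E. E. Moise, *Geometric Topology in Dimensions 2 and 3* (Springer, 1977).
14. M. Brown, "Some applications of an approximation theorem for inverse limits," Proc. Amer. Math. Soc. **11**, 478 (1960).
15. M. Rosalie, "Chaotic mechanism description by an elementary mixer for the template of an attractor," arXiv:1703.02768.
16. S. A. Melikhov, "Lifting generic maps to embeddings," arXiv:1711.03518 and arXiv:2011.01402; A. Gorelov, "Lifting maps between graphs to embeddings," arXiv:2404.12287.
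17. L. V. Ahlfors, *Complex Analysis*, 3rd ed. (McGraw-Hill, 1979), Ch. 7.
18. P.-V. Koseleff and D. Pecker, "Chebyshev knots," arXiv:0812.1089; "Chebyshev diagrams for two-bridge knots," arXiv:0909.3281.
19. A. Anušić, H. Bruin and J. Činč, "Planar embeddings of chainable continua," Topology Proc. **56** (2020).
20. R. F. Williams, "Classification of one dimensional attractors," Proc. Sympos. Pure Math. **14**, 341 (1970).
21. M. Barge and J. Martin, "The construction of global attractors," Proc. Amer. Math. Soc. **110**, 523 (1990); P. Boyland, A. de Carvalho and T. Hall, "Inverse limits as attractors in parameterized families," arXiv:1205.5660.
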